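\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\oV}{\mathscr V}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\newcommand{\nor}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Contractivity by averaged truncations]
{$L^p$ contractivity for $p$-elliptic systems\\ by averaged truncations}
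\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carbonaro and Dragi\v{c}evi\'c that a
$p$-elliptic system with complex coefficients generates a contractive semigroup
on $L^p$. The open set and the form domain are as general as in their work, so
Dirichlet, Neumann and mixed boundary conditions are included. The proof
differentiates one functional along the semigroup. The gradient of this
functional is an average of the projection onto the unit disc, which makes it
an admissible test function. No invariance criterion for semigroups and no
interpolation are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This note concerns the link between $p$-ellipticity and contractivity on $L^p$
for systems in divergence form. We first recall the condition.

\subsection{The concept of $p$-ellipticity for systems}

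For a single equation, $p$-ellipticity is due to Carbonaro and Dragi\v{c}evi\'c
\cite{CD20} and, independently, to Dindo\v{s} and Pipher \cite{DP19}. It
strengthens a condition of Cialdea and Maz'ya \cite{CM05}. It was carried over
to systems by Dindo\v{s}, Li and Pipher \cite{DLP21} and, in the following
equivalent form, by Carbonaro and Dragi\v{c}evi\'c \cite{CD26}.

Let $\C^m_n$ be the space of $n$-tuples $\xi=(\xi_1,\dots,\xi_n)$ of vectors in
$\C^m$, and $\Sigma^m$ the unit sphere of $\C^m$. For $\omega\in\Sigma^m$,
$z\in\C^m$ and $p\in(1,\infty)$ put
$$
\pi_\omega z=\Re\sk{z}{\omega}\,\omega,\qquad
\Phi_\omega\xi=(\pi_\omega\xi_1,\dots,\pi_\omega\xi_n),\qquad
\cJ_{p,\omega}=\id+(p-2)\Phi_\omega .
$$
A \emph{tensor} on an open set $\Omega\subset\R^n$ is a bounded measurable map
$A:\Omega\to\operatorname{End}(\C^m_n)$. It is \emph{$p$-elliptic} if there is
$\lambda>0$ such that, for almost every $x\in\Omega$,
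\begin{equation}\label{eq: p-ell}
\Re\sk{A(x)\xi}{\cJ_{p,\omega}\xi}\geq\lambda|\xi|^2
\qquad\forall\,\xi\in\C^m_n,\ \forall\,\omega\in\Sigma^m .
\end{equation}
\emph{Elliptic} means $2$-elliptic.

\subsection{The main goal}

By \cite[Theorem 13.1]{CD26}, if $A$ is $p$-elliptic, then the semigroup
associated with $L_Au=-\operatorname{div}(A\nabla u)$ satisfies
\begin{equation}\label{eq: contr}
\nor{e^{-tL_A}f}_p\leq\nor{f}_p
\qquad\forall\,t>0,\ \forall f\in(L^2\cap L^p)(\Omega;\C^m).
\end{equation}
Our goal is a simpler proof of this result, under the same hypotheses
(Theorem~\ref{t: main}).

Formally, \eqref{eq: contr} follows by testing the equation
$\partial_tu=-L_Au$ with $|u|^{p-2}u$. However, this function need not lie in
the form domain. The proof in \cite{CD26} gets around the problem by means of
Nittka's criterion \cite{N12}, whose two hypotheses are then verified by
separate arguments.

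We change the test function instead. The only structural assumption on the form
domain is that the projection $P$ of $\C$ onto the closed unit disc acts on it.
So, for $1<p<2$, we build the test function out of $P$:
$$
\Psi(u)=(2-p)\int_0^1\!\int_{\Sigma^m}
P\big(s\sk{u}{\omega}\big)\,\omega\,d\omega\,\frac{ds}{s^p}.
$$
This choice has three effects:
(i) $\Psi(u)$ lies in the form domain, being an average of its elements;
(ii) $\nabla\Psi(u)$ is a nonnegative combination of $\nabla u$ and
$\cJ_{p,u/|u|}\nabla u$;
(iii) after rescaling, $\Psi(u)$ tends to a multiple of $|u|^{p-2}u$.
The formal calculation then becomes a proof.

\subsection{Organization of the paper}
\begin{itemize}
\item Part~\ref{part: prelim} fixes the setting, lists the two standard facts
that we quote, and proves one lemma of linear algebra.
\item Part~\ref{part: Psi} establishes the properties of $\Psi$ and explains
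where its formula comes from.
\item Part~\ref{part: appl} states the theorem, compares the argument with
earlier ones, and completes the proof.
\end{itemize}

\part{Preliminaries}\label{part: prelim}

\section{Notation and the operator}\label{s: notation}

Inner products are linear in the first variable, and $|\cdot|$ is the Euclidean
norm. We write $\omega=(\omega^1,\dots,\omega^m)$, and $d\omega$ is the
normalized surface measure on $\Sigma^m$. Maps between complex spaces are
differentiated in the real sense. For $u:\Omega\to\C^m$ we have
$\nabla u=(\partial_1u,\dots,\partial_nu)$, with values in $\C^m_n$, and
$\nor{u}_p^p=\int_\Omega|u|^p$. The exponent $q$ is always conjugate to $p$.

\subsection{The form domain}\label{s: V}

Let $P(\zeta)=\zeta/\max\{1,|\zeta|\}$ for $\zeta\in\C$. As in \cite{CD26},
$\oV$ is any closed subspace of $H^1(\Omega)$ such that
\begin{equation}\label{eq: V}
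H^1_0(\Omega)\subset\oV
\qquad\text{and}\qquad
v\in\oV\ \Longrightarrow\ P(v)\in\oV .
\end{equation}
The spaces that encode Dirichlet, Neumann and mixed boundary conditions are of
this type \cite[Proposition 4.11]{O05}. We denote by
$\oV^m\subset H^1(\Omega;\C^m)$ the space of functions with all components in
$\oV$.

\subsection{The operator associated with $A$}

For an elliptic tensor $A$, let $L_A$ be the operator on $L^2(\Omega;\C^m)$
associated with the form $\int_\Omega\sk{A\nabla u}{\nabla v}$ on $\oV^m$. Thus
$D(L_A)\subset\oV^m$ and
\begin{equation}\label{eq: L}
\int_\Omega\sk{L_Au}{v}=\int_\Omega\sk{A\nabla u}{\nabla v}
\qquad\forall\,u\in D(L_A),\ \forall\,v\in\oV^m .
\end{equation}

\subsection{Two standard facts}

Apart from elementary real and functional analysis, we use only the following.

\begin{enumerate}[(F1)]
\item\label{F1}
\emph{The $L^2$ theory} \cite[Chapter 1]{O05}. The operators
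$T_t=T_t^A=e^{-tL_A}$ form a strongly continuous contraction semigroup on
$L^2(\Omega;\C^m)$, and $(T_t^A)^*=T_t^{A^*}$. The semigroup is holomorphic. In
particular, for $f\in L^2$ and $t>0$ we have $T_tf\in D(L_A)$ and
$\frac{d}{dt}T_tf=-L_AT_tf$ in $L^2$.

\item\label{F2}
\emph{The chain rule.} Let $G:\C^m\to\C^m$ be $1$-Lipschitz with $G(0)=0$, and
let $u\in H^1(\Omega;\C^m)$. Then $G(u)\in H^1(\Omega;\C^m)$ and
$\nor{G(u)}_{H^1}\leq\nor{u}_{H^1}$. If $G$ is also of class $C^1$, then
$\partial_j\big(G(u)\big)=DG(u)\,\partial_ju$.
\end{enumerate}

\section{Two properties of $p$-ellipticity}

Both statements of the next lemma are in \cite{CD26}, and the second goes back
to \cite[Theorem 1.1]{DLP21}. The first one shows that $L_A$ is defined for
every $p$-elliptic $A$.

\begin{lemma}\label{l: algebra}
If $A$ is $p$-elliptic, then $A$ is elliptic and $A^*$ is $q$-elliptic.
\end{lemma}

\begin{proof}
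Let $\omega_1,\dots,\omega_{2m}$ be an orthonormal basis of $\C^m$ over $\R$.
Then $\sum_l\Phi_{\omega_l}=\id$, so $\sum_l\cJ_{p,\omega_l}=(2m+p-2)\,\id$.
Summing \eqref{eq: p-ell} over this basis shows that $A$ is elliptic.

Since $\Phi_\omega^2=\Phi_\omega$ and $(p-1)(q-1)=1$, the operators
$\cJ_{p,\omega}$ and $\cJ_{q,\omega}$ are mutually inverse. Given $\eta$, put
$\xi=\cJ_{q,\omega}\eta$. Then $|\eta|=|\cJ_{p,\omega}\xi|\leq p|\xi|$ and
\[
\Re\sk{A^*\eta}{\cJ_{q,\omega}\eta}=\Re\sk{A\xi}{\cJ_{p,\omega}\xi}
\geq\lambda p^{-2}|\eta|^2 .\qedhere
\]
\end{proof}

\part{Definition and properties of the test function}\label{part: Psi}

\section{The averaged truncation $\Psi$}\label{s: Psi}

In this section \framebox{$1<p<2$}. Then $d\mu(s)=(2-p)s^{1-p}\,ds$ is a
probability measure on $(0,1)$.

\begin{definition}
For $s>0$, $\omega\in\Sigma^m$ and $z\in\C^m$ let
$$
P_{s,\omega}(z)=\frac1s\,P\big(s\sk{z}{\omega}\big)\,\omega,
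\qquad
\Psi(z)=\int_0^1\!\int_{\Sigma^m}P_{s,\omega}(z)\,d\omega\,d\mu(s).
$$
\end{definition}

The map $P$ is $1$-Lipschitz and vanishes at $0$. Hence the same holds for
every $P_{s,\omega}$ and for $\Psi$.

\begin{proposition}\label{p: Psi}
The map $\Psi$ has the following properties.
\begin{enumerate}[(i)]
\item\label{i: domain}
If $u\in\oV^m$, then $\Psi(u)\in\oV^m$.
\item\label{i: radial}
We have $\Psi(z)=w(|z|)z$, where $w:[0,\infty)\to(0,1]$ is continuous and
$r^{2-p}w(r)$ increases to some $c\in(0,\infty)$ as $r\to\infty$.
\item\label{i: sign}
If $A$ is $p$-elliptic and $u\in H^1(\Omega;\C^m)$, then
$\Re\sk{A\nabla u}{\nabla\Psi(u)}\geq0$ almost everywhere.
\end{enumerate}
\end{proposition}

We prove the three statements in turn.

\subsection{Invariance of the form domain}

Let $u\in\oV^m$. The set
$$
K=\{v\in\oV^m\,;\ \nor{v}_{H^1}\leq\nor{u}_{H^1}\}
$$
is convex and weakly compact in $H^1$, hence closed in $L^2$. The scalar
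function $s\sk{u}{\omega}$ belongs to $\oV$, so \eqref{eq: V} and \ref{F2} give
$P_{s,\omega}(u)\in K$. By dominated convergence, $P_{s,\omega}(u)$ depends
continuously on $(s,\omega)$ in $L^2$. Its average $\Psi(u)$ therefore lies in
$K$. This proves \ref{i: domain}.

\subsection{Calculation of $\Psi$}

We have
\begin{equation}\label{eq: k}
\int_{\Sigma^m}P\big(\sk{z}{\omega}\big)\,\omega\,d\omega=k(|z|)\,z,
\qquad\text{where}\quad
k(r)=\int_{\Sigma^m}\frac{|\omega^1|^2\,d\omega}{\max\{1,r|\omega^1|\}} .
\end{equation}
Indeed, both sides commute with unitary maps, so we may take
$z=(r,0,\dots,0)$. The first components then agree by the definition of $P$.
For $\alpha>1$, the $\alpha$-th component of the integrand is odd in
$\omega^\alpha$ and integrates to zero.

The function $k$ is continuous, positive and nonincreasing. It is constant on
$[0,1]$, and $k(r)\leq\min\{1,1/r\}$. By \eqref{eq: k}, $\Psi(z)=w(|z|)z$ with
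\begin{equation}\label{eq: w}
w(r)=\int_0^1k(sr)\,d\mu(s)=(2-p)\,r^{p-2}\int_0^rk(s)\,s^{1-p}\,ds,
\end{equation}
the last expression being valid for $r>0$. Thus $r^{2-p}w(r)$ increases to
$c=(2-p)\int_0^\infty k(s)s^{1-p}\,ds$, which is finite because $1<p<2$. This
proves \ref{i: radial}.

\subsection{Calculation of $\nabla\Psi(u)$}

The first formula in \eqref{eq: w} shows that $w\geq k$, and that $w=k$ is
constant on $[0,1]$. The second shows that $w\in C^1(0,\infty)$ and
$$
r\,w'(r)=(p-2)\big(w(r)-k(r)\big).
$$
So $\Psi$ is linear near $0$ and of class $C^1$ on $\C^m$. At $z=r\omega$, with
$r>0$ and $\omega\in\Sigma^m$,
$$
D\Psi(z)=w\,\id+rw'\,\pi_\omega
=k\,\id+(w-k)\big(\id+(p-2)\pi_\omega\big).
$$
Now \ref{F2} gives the key identity
\begin{equation}\label{eq: key}
\nabla\Psi(u)=k(|u|)\,\nabla u+(w-k)(|u|)\,\cJ_{p,u/|u|}\nabla u ,
\end{equation}
where the last term is zero on $\{|u|\leq1\}$. Both coefficients are
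nonnegative. Pair \eqref{eq: key} with $A\nabla u$ and take real parts. The
first term is nonnegative by ellipticity (Lemma~\ref{l: algebra}), and the
second by \eqref{eq: p-ell}. This proves \ref{i: sign}. \qed

\subsection{Roots of $\Psi$}

This subsection is not used in the proof. If $s$ runs over all of $(0,\infty)$,
the calculation above gives
$$
c\,|z|^{p-2}z=(2-p)\int_0^\infty\!\int_{\Sigma^m}
P\big(s\sk{z}{\omega}\big)\,\omega\,d\omega\,\frac{ds}{s^p}.
$$
So the formal test function is itself a superposition of the scalar truncations
allowed by \eqref{eq: V}. It fails to be Lipschitz only because of the large
values of $s$, and $\Psi$ is what remains when these are dropped.

Each of the two averages is a classical device. Averaging over directions
reduces Hilbert space norms to scalar ones, as in Marcinkiewicz and Zygmund
\cite{MZ39}. Integrating truncations over all heights is the layer cake idea,
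used for semigroups by B\'enilan and Crandall \cite{BC91}, among others.

\part{Application to semigroups}\label{part: appl}

\section{$L^p$ contractivity}

\subsection{The theorem and its earlier proofs}

\begin{theorem}[Carbonaro and Dragi\v{c}evi\'c \cite{CD26}]\label{t: main}
Let $1<p<\infty$, let $\Omega\subset\R^n$ be open, and let $\oV$ be as in
Section~\ref{s: V}. For every $p$-elliptic tensor $A$ the estimate
\eqref{eq: contr} holds, and the restrictions of the operators $e^{-tL_A}$ to
$(L^2\cap L^p)(\Omega;\C^m)$ extend to a strongly continuous contraction
semigroup on $L^p(\Omega;\C^m)$.
\end{theorem}

The proof in \cite{CD26} has three ingredients.
\begin{itemize}
\item The first is the vector form of Nittka's criterion \cite{N12,AtES23}. It
rests on Ouhabaz's invariance theorem and on a description of the orthogonal
projection of $L^2$ onto the unit ball of $L^p$.
\item The second is the invariance of $\oV^m$ under that projection. It is
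deduced from the $L^\infty$ contractivity of the heat semigroup by duality,
interpolation and the converse half of Nittka's criterion.
\item The third is a chain rule for the map $|z|^{p-2}z$, which is not
Lipschitz.
\end{itemize}
None of them is needed here. Proposition~\ref{p: Psi} takes the place of all
three.

The closest earlier results also pass through Nittka's criterion. Arendt, ter
Elst and Sauter \cite[Theorem 3.1]{AtES23} treat Hilbert space valued systems
with Neumann conditions, in a smaller range of $p$. Angiuli, Lorenzi and
Mangino \cite{ALM25} allow unbounded coefficients and terms of lower order. For
the scalar case see \cite{CD20} and Egert \cite{E20}.

Modifying $|u|^{p-2}u$ is a well-known technique. Truncated powers appear in
\cite{SV02,ELSV17,E20,AtES23}, and regularized ones in \cite{CM05,ALM23}.
General test functions $\varphi(|u|)u$ and the corresponding functionals are
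studied by Cialdea and Maz'ya \cite{CM20}. The differentiation along the
semigroup that we use below is carried out formally, for the functional
$\int|u|^p$, in \cite[Section 11]{CD26}. What we add is the construction of the
test function from $P$, which yields \eqref{eq: key} and the membership in
$\oV^m$ together.

\subsection{Proof of Theorem \ref{t: main}}

For $p=2$ the theorem is contained in \ref{F1}.

Let \framebox{$1<p<2$}. With $w$ and $c$ as in Proposition~\ref{p: Psi}, define
$$
F(z)=\int_0^{|z|}r\,w(r)\,dr,
\qquad
\cE(v)=\int_\Omega F(v).
$$
Then $0\leq F(z)\leq|z|^2/2$, and the gradient of $F$ is the $1$-Lipschitz map
$\Psi$. Hence
$$
\big|F(z+y)-F(z)-\Re\sk{y}{\Psi(z)}\big|\leq|y|^2/2
\qquad\forall\,y,z\in\C^m .
$$
So $\cE$ is Fr\'echet differentiable on $L^2(\Omega;\C^m)$, with gradient
$\Psi(v)$ at $v$.

Take $f\in L^2$ and $t>0$, and write $u=T_tf\in D(L_A)$. By
Proposition~\ref{p: Psi}\,\ref{i: domain} we may use $v=\Psi(u)$ in
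\eqref{eq: L}. Together with \ref{F1} and
Proposition~\ref{p: Psi}\,\ref{i: sign}, this gives
$$
\frac{d}{dt}\,\cE(T_tf)
=-\Re\int_\Omega\sk{L_Au}{\Psi(u)}
=-\Re\int_\Omega\sk{A\nabla u}{\nabla\Psi(u)}\leq0 .
$$
Since $t\mapsto\cE(T_tf)$ is continuous at $0$, we get $\cE(T_tf)\leq\cE(f)$.
Apply this to $Rf$, with $R>0$:
$$
\int_\Omega R^{-p}F(R\,T_tf)\leq\int_\Omega R^{-p}F(Rf).
$$
By Proposition~\ref{p: Psi}\,\ref{i: radial}, as $R\to\infty$,
$$
R^{-p}F(Rz)=\int_0^{|z|}(Rr)^{2-p}\,w(Rr)\,r^{p-1}\,dr
\ \nearrow\ \frac cp\,|z|^p .
$$
Monotone convergence on both sides yields \eqref{eq: contr}.

Now let \framebox{$p>2$}. By Lemma~\ref{l: algebra}, the previous case applies
to $A^*$ and $q$. For $f\in L^2\cap L^p$ and $g\in L^2\cap L^q$ we obtain
$$
\Big|\int_\Omega\sk{T_t^Af}{g}\Big|
=\Big|\int_\Omega\sk{f}{T_t^{A^*}g}\Big|
\leq\nor{f}_p\nor{g}_q ,
$$
which gives \eqref{eq: contr} again.

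In both cases $(T_t)_{t>0}$ extends by density to a contraction semigroup on
$L^p$. If $f\in L^2\cap L^p$ and $t\to0$, then $T_tf\to f$ in $L^2$ and hence,
by \eqref{eq: contr}, weakly in $L^p$. As $\nor{T_tf}_p\leq\nor{f}_p$ and $L^p$
is uniformly convex, the convergence holds in norm. By density, the extension
is strongly continuous. \qed

\begin{remark}
The strict inequality $\lambda>0$ served only to make $A$ elliptic. So the same
proof applies to every elliptic tensor that satisfies \eqref{eq: p-ell} with
$\lambda=0$.
\end{remark}

\begin{remark}
If every Lipschitz map vanishing at $0$ acts on $\oV^m$, as it does for
Dirichlet and Neumann conditions, then no averaging is necessary. One can take
$w(r)=(1+r^2)^{p/2-1}$, for which \eqref{eq: key} holds with
$k(r)=w(r)/(1+r^2)$. Condition \eqref{eq: V} is weaker than that. For example,
the space $\{v\in H^1(0,1)\,;\ v(1)=-v(0)\}$ satisfies \eqref{eq: V} but is not
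stable under $v\mapsto|v|$. The averaging is what lets the direct argument reach
all the form domains of \cite{CD26}.
\end{remark}

\end{document}
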